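\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{result}{Result}

\begin{document}

\title{\bf Geodesically complete Friedmann universes from the GUP-modified equipartition law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine which generalised uncertainty principles (GUPs) remove the initial singularity through the equipartition law of energy. We first show that the maximum density recently derived by \"Okc\"u from the quadratic GUP marks a singularity of the derivative of the curvature. In the same prescription, no GUP can make a universe with ordinary matter past complete. We then apply equipartition to the energy inside the apparent horizon, at the temperature fixed by $\Delta x\Delta p\geq f(\Delta p)/2$, and obtain exact Friedmann equations for arbitrary $f$. We prove that flat universes are geodesically complete with bounded curvature for a broad class of fluids if and only if $f(u)$ grows quadratically and $f-uf'/2$ stays above a positive constant. Closed universes are then regular too. The quadratic GUP with a minimal length meets this criterion and yields exactly the bounce equation of loop quantum cosmology. It is also the only GUP that reappears as the Poisson bracket of its own cosmology. Finally, we compute the deceleration parameter and the baryon asymmetry to all orders in the GUP parameter.
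\end{abstract}

\section{Introduction}

Jacobson's derivation of the Einstein equations from the Clausius relation \cite{Jacobson} suggested that gravitational dynamics has a thermodynamical origin. In cosmology, the Friedmann equations follow from the first law at the apparent horizon \cite{CaiKim,AkbarCai}. They also follow from the equipartition law of energy in Verlinde's entropic gravity \cite{Verlinde,CCO,ShuGong}.

These arguments offer a way to bring a minimal length into cosmology. Such a length is usually encoded in a generalised uncertainty principle (GUP),\footnote{We set $G_N=\hbar=c=k_B=1$.}
\begin{equation}\label{GUP}
\Delta x\,\Delta p\geq\tfrac12 f(\Delta p).
\end{equation}
The best known case is the quadratic GUP, $f(u)=1+\alpha u^2$ \cite{Maggiore,Scardigli,KMM}. Many other functions have been proposed \cite{Maggiore2,ADV,Nouicer,Pedram}.

Awad and Ali \cite{AwadAli} found a maximum energy density from the GUP-corrected entropy, and observed that their solutions stop there after a finite time. More recently, \"Okc\"u \cite{Okcu} modified the equipartition law itself. For a constant equation of state, he obtained a maximum density, a finite Hubble parameter and a finite Kretschmann scalar, and interpreted them as a non-singular beginning. However, finite curvature at the end of a solution does not show that the solution can be continued. What is needed is geodesic completeness.

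Complete universes are known in other settings. The standard example is the bounce of loop quantum cosmology (LQC) \cite{APS,Singh}, whose flat Friedmann equation also arises on a brane \cite{ShtanovSahni}. Bouncing or emergent universes follow from deformed minisuperspace brackets \cite{Battisti,AliMajumder,Rastgoo}, and a bounce appears in spacetime thermodynamics with logarithmic corrections \cite{Alonso}. The LQC and braneworld equations have been recovered thermodynamically by choosing the entropy \cite{CCH,Sabido} or the active mass \cite{LingWu} for that purpose. In quasi-topological gravity, Bueno et al.\ \cite{Bueno} gave conditions for bounded curvature. Borissova and Magueijo \cite{BM} identified de Sitter, bouncing and Minkowski beginnings for a general flat Friedmann equation. They gave necessary conditions for each and checked completeness on examples.

Our aim is a necessary and sufficient condition on the GUP for a complete universe with bounded curvature, allowing a varying equation of state. Along the way we obtain such a condition for a general Friedmann equation. As in all work of this kind, the thermodynamical relations are postulates. The statements about singularities are proved from them without approximation.

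Section~\ref{sec:law} sets up the equipartition law. Section~\ref{sec:Fr} shows why the prescription of \cite{Okcu} must be changed and derives the new Friedmann equations. Section~\ref{sec:sing} proves the criterion, and Section~\ref{sec:quad} treats the quadratic GUP. Sections~\ref{sec:q} and \ref{sec:bar} concern the deceleration parameter and baryogenesis. We conclude in Section~\ref{sec:con}.

\section{The equipartition law of energy from an arbitrary uncertainty principle}
\label{sec:law}

Let $f$ be smooth and positive on $0\leq u<u_m$, where $u_m\leq\infty$ and $f(0)=1$. The combination
\begin{equation}\label{D}
D(u)=f(u)-\tfrac12uf'(u)
\end{equation}
will control the dynamics. We assume that $D$ has a limit, finite or infinite, as $u\to u_m$. This only excludes endless oscillations. Note that
\begin{equation}\label{Dder}
\Big(\frac{u^2}{f}\Big)'=\frac{2uD}{f^2},\qquad \Big(\frac{f}{u^2}\Big)'=-\frac{2D}{u^3}.
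\end{equation}

Consider a horizon of radius $r_A$, temperature $T$ and enclosed energy $E$, carrying $N=4\pi r_A^2$ bits. Following \cite{Adler,Okcu}, we put $\Delta x=2r_A$ and $\Delta p=u=\pi T$. Three relations are available: the saturated GUP, the Misner--Sharp relation and equipartition,
\begin{equation}\label{three}
\text{(a)}\ \ 4r_Au=f(u),\qquad \text{(b)}\ \ E=\tfrac12r_A,\qquad \text{(c)}\ \ E=\tfrac12NT .
\end{equation}
For $f=1$, any two imply the third. For $f\neq1$ they are incompatible. Ref.~\cite{Okcu} retains (a) and (b), which for general $f$ gives
\begin{equation}\label{oldlaw}
E=\tfrac12NT-\tfrac12r_A\left[f(\pi T)-1\right].
\end{equation}
But when $E=\frac{4\pi}{3}\rho r_A^3$, relation (b) is just the unmodified Friedmann equation, which is the relation we expect to be corrected. We therefore postulate (a) and (c). In terms of the undeformed temperature $T_0=1/(4\pi r_A)$, they give
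\begin{equation}\label{law}
E=\tfrac12NT_0\,f(u)=\tfrac12r_Af(u),\qquad u=\pi T_0f(u).
\end{equation}
This is our GUP-modified equipartition law. For the quadratic GUP it reads
\begin{equation}\label{lawquad}
E=\frac{NT_0}{1\pm\sqrt{1-\pi\alpha/N}} .
\end{equation}
For $\alpha>0$, the upper sign is the usual cold branch. The lower sign is a hot branch, which is normally discarded. The two join smoothly at the minimal radius $r_A=\sqrt\alpha/2$ when $u$ is used as the parameter, and we keep both.

The numerical factors in $\Delta x\propto r_A$, $\Delta p\propto T$ and $E\propto NT$ are not important. Any choice that reproduces (b) for $f=1$ leads to (\ref{law}) with the argument of $f$ rescaled by a constant. Our criterion will be invariant under this rescaling.

\section{Friedmann equations from the equipartition law}
\label{sec:Fr}

We work with the metric
\begin{equation}
ds^2=-dt^2+a^2\Big(\frac{dr^2}{1-kr^2}+r^2d\Omega^2\Big)
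\end{equation}
and a conserved perfect fluid, $\dot\rho=-3H(\rho+p)$, where $H=\dot a/a$. We write $\omega=p/\rho$, which need not be constant. With $Y=H^2+k/a^2$, the apparent horizon radius and the Ricci and Kretschmann scalars are
\begin{equation}\label{inv}
r_A=Y^{-1/2},\qquad R=6\Big(Y+\frac{\ddot a}{a}\Big),\qquad \mathcal K=12\Big(Y^2+\frac{\ddot a^2}{a^2}\Big).
\end{equation}

Let us first examine the prescription of \cite{CCO,Okcu}. There $E$ is the Komar energy $\frac{4\pi}{3}(\rho+3p)r_s^3$ inside a screen of radius $r_s$, and $T=-r_s\ddot a/(2\pi a)$ is the Unruh temperature. For the quadratic GUP and constant $\omega$, Eq.~(\ref{oldlaw}) gives \cite{Okcu}
\begin{equation}
\frac{\ddot a}{a}=-\frac4\alpha\Big(1-\sqrt{1-\rho/\rho_{max}}\Big),\qquad \rho_{max}=\frac{3}{2\pi\alpha(1+3\omega)}.
\end{equation}
The solutions of \cite{Okcu} reach $\rho_{max}$ with $H=H_{max}>0$, and hence in finite time. For $\omega\neq-1$ and either sign of $\alpha$,
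\begin{equation}
\frac{d}{dt}\frac{\ddot a}{a}=\frac{6(1+\omega)H\,\rho/\rho_{max}}{\alpha\sqrt{1-\rho/\rho_{max}}}
\end{equation}
diverges there, while $\dot Y=2H(\ddot a/a-Y)$ stays finite. Thus the invariant $\nabla_\mu R\nabla^\mu R=-\dot R^2$ diverges at finite proper time. Comoving geodesics cannot be continued in any $C^3$ extension of the metric. This is a generalised sudden singularity in the sense of Barrow \cite{Barrow}.

A different GUP does not help. Take any law $E=\mathcal E(N,T)$ with $\mathcal E(N,0)=0$. This includes (\ref{oldlaw}) for every $f$. Suppose that $H_0>0$ and $\ddot a<0$ at a time $t_0$, as in the standard radiation era, and that $\rho+3p>0$ at earlier times. Then $E\neq0$, so $T\neq0$ and $\ddot a$ never vanishes. By continuity it stays negative, and therefore
\begin{equation}
0<a(t)\leq a(t_0)\left[1+H_0(t-t_0)\right]\qquad (t\leq t_0).
\end{equation}
This is Raychaudhuri's argument, and here it proves the following.

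\begin{result}\label{nogo}
In the Komar--Unruh prescription, such a universe has no $C^2$ continuation to $t\leq t_0-1/H_0$. This holds for every GUP, every $k$ and every choice of screen radius.
\end{result}

The first-law approach meets a similar obstacle. For $k=0$ it gives $S'(A)\dot H=-\pi(\rho+p)$, where $S(A)$ is the horizon entropy \cite{CCH,AwadAli}. If $S'>0$ and $\rho+p\geq0$, then $H\geq H_0$ in the past. The past affine length $\int a\,dt$ of a null geodesic is then at most $a(t_0)/H_0$, as in the theorem of \cite{BGV}.

We now use the law (\ref{law}), with $E=\frac{4\pi}{3}\rho r_A^3$. Together with $r_A=f/(4u)$, it gives
\begin{equation}\label{param}
\rho=\varrho(u)\equiv\frac{6}{\pi}\frac{u^2}{f(u)},\qquad Y=\frac{16u^2}{f(u)^2}.
\end{equation}
Hence the first Friedmann equation is
\begin{equation}\label{F1}
H^2+\frac{k}{a^2}=\frac{8\pi}{3}\frac{\rho}{f(u)}\equiv F(\rho).
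\end{equation}
From (\ref{Dder}) and $uf'=2f-2D$, we have
\begin{equation}\label{Fprime}
\varrho'=\frac{12uD}{\pi f^2},\qquad \frac{dY}{du}=\frac{32u(2D-f)}{f^3},\qquad F'(\rho)=\frac{8\pi}{3}\Big(\frac2f-\frac1D\Big).
\end{equation}
Differentiating (\ref{F1}) and using the continuity equation, we obtain the second Friedmann equation,
\begin{equation}\label{F2}
\dot H-\frac{k}{a^2}=-\frac32(\rho+p)F'(\rho)=-4\pi(\rho+p)\Big(\frac2f-\frac1D\Big).
\end{equation}
Both equations are exact for any fluid. They reduce to the standard ones as $u\to0$.

We always follow the solution curve (\ref{param}) from low density. Let $u_*$ be the first zero of $D$, or $u_*=u_m$ if there is none. Then $\varrho$ increases on $(0,u_*)$ towards a limit $\rho_*\leq\infty$, and $F$ is smooth and positive on $(0,\rho_*)$. In a flat expanding universe $H=4u/f$, and the continuity equation becomes
\begin{equation}\label{udot}
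\dot u=-\pi(\rho+p)\frac fD .
\end{equation}

\section{Removal of the initial singularity}
\label{sec:sing}

We call a fluid \emph{admissible} if its density is a smooth positive function $\rho(a)$ on $a>0$, its pressure is $p=-\rho-a\rho'(a)/3$, and
\begin{equation}\label{adm}
0<\rho+p\leq2\rho,\qquad \rho\to\infty\ \text{ as }\ a\to0 .
\end{equation}
This covers every finite mixture of components with $-1<\omega_i\leq1$, with or without a positive cosmological constant. A \emph{solution} is a $C^2$ function $a(t)>0$ obeying (\ref{F1}) and (\ref{F2}) on a maximal time interval. The value $\rho=\rho_*$ is allowed if $F$ extends to it as a $C^1$ function. A solution is \emph{regular} if it is geodesically complete and $\mathcal K$ is bounded.

Along a geodesic with affine parameter $\lambda$ and conserved comoving momentum $P$,
\begin{equation}\label{geo}
\Big(\frac{dt}{d\lambda}\Big)^2=\epsilon+\frac{P^2}{a^2},\qquad \epsilon=0,\pm1 .
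\end{equation}
Suppose $a(t)$ is defined for all $t$ and bounded below by a positive constant. Then $dt/d\lambda$ and the comoving speed $|P|/a^2$ are bounded. Since the spatial sections are complete, all geodesics are complete. On the other hand, past null completeness requires $\int a\,dt$ to diverge towards the past.

We first treat a general function $F$. We assume only that it is smooth and positive on $(0,\rho_*)$, that it is $C^1$ at $\rho=0$ with $F(0)=0$, and that densities above $\rho_*$ are excluded. If $\rho_*<\infty$, we also assume that $F'$ has a finite or infinite limit at $\rho_*$. Flat solutions can fail to be regular in three ways.

(i) \emph{Suppose $\rho_*=\infty$.} Choose a smooth function $s(\rho)$ on $(0,\infty)$ such that $s'\geq1/(4\rho)$ everywhere and $s\geq-\ln F(\rho)$ for $\rho\geq1$. This is possible because $s'$ may be taken as large as we please. Define a fluid by $a=e^{-s(\rho)}$. The map $s$ is onto $\mathbb R$ and $\rho+p=1/(3s')\leq4\rho/3$, so the fluid is admissible. For $\rho\geq1$, the flat expanding solution has $H=\sqrt F\geq e^{-s/2}$. Therefore
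\begin{equation}
\int_{\rho\geq1} a\,dt=\int_{s(1)}^\infty\frac{e^{-s}}{H}\,ds\leq\int_{s(1)}^\infty e^{-s/2}\,ds<\infty ,
\end{equation}
and the solution is past null incomplete.

(ii) \emph{Suppose $\rho_*<\infty$ and $|F'|\to\infty$.} The flat radiation solution approaches $\rho_*$ in the past, and $\dot H=-2\rho F'$ diverges. Thus $\mathcal K$ is unbounded.

(iii) \emph{Suppose $\rho_*<\infty$, $F'$ has a finite limit and $F(\rho_*)>0$.} The flat radiation solution reaches $\rho_*$ in finite time with $\dot a>0$. Any $C^1$ continuation would have $\rho>\rho_*$, so the solution ends.

In the remaining case, $\rho_*<\infty$, $F\in C^1[0,\rho_*]$ and $F(\rho_*)=0$. Let $k=0$ or $1$ and take any admissible fluid. Put $M_0=\max F$ and $M_1=\max|F'|$. Since $\ddot a/a=Y+\dot H-k/a^2$ and $\rho+p\leq2\rho_*$, we get
\begin{equation}\label{bound}
H^2\leq M_0,\qquad \Big|\frac{\ddot a}{a}\Big|\leq M_0+3\rho_*M_1 .
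\end{equation}
Thus $\mathcal K$ is bounded by a constant that does not depend on the fluid. Moreover $a\geq a_*>0$, where $\rho(a_*)=\rho_*$. The Friedmann equations can be written as
\begin{equation}\label{U}
\dot a^2=U(a),\qquad \ddot a=\tfrac12U'(a),\qquad U(a)=a^2F(\rho(a))-k .
\end{equation}
Here $U$ is $C^1$ for $a\geq a_*$, smooth for $a>a_*$, and $U(a_*)=-k\leq0$.

Assume that a solution ends at a finite time $t_1$. By (\ref{bound}) and (\ref{U}), $a$, $\dot a$ and $\ddot a$ have finite limits there. If $\dot a(t_1)\neq0$, then $U>0$, so $a(t_1)>a_*$ and the smooth equation (\ref{U}) continues the solution. If $\dot a(t_1)=0$, the reflection $a(t_1-\tau)=a(t_1+\tau)$ is a $C^2$ continuation. Both cases contradict maximality. Hence the solution exists for all $t$, and it is complete because $a\geq a_*$. We have shown the following.

\begin{result}\label{general}
All flat solutions of $Y=F(\rho)$ are regular, for all admissible fluids, if and only if $\rho_*<\infty$, $F\in C^1[0,\rho_*]$ and $F(\rho_*)=0$. All closed solutions are then regular too.
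\end{result}

No GUP entered this argument. It therefore also applies to the quasi-topological equations of \cite{BM}, whenever they determine $Y$ as a function of $\rho$.

Let us translate the condition to $f$. If $\rho_*<\infty$, then $f=6u^2/(\pi\varrho)$ has a non-zero limit at $u_*$, possibly infinite. Since $D$ also has a limit, $F'$ has one by (\ref{Fprime}), so Result~\ref{general} applies.

If $D$ vanishes at some $u_*<u_m$, then $\rho_*<\infty$ and $F'\to-\infty$. This is a sudden singularity, of the kind also noted in \cite{BM,WuOng}. Regularity therefore requires $D>0$ on $[0,u_m)$. By (\ref{Dder}), $f/u^2$ then decreases to a limit $\alpha_\infty\geq0$, and $\rho_*$ is finite exactly when $\alpha_\infty>0$. Next, (\ref{param}) gives $\sqrt F=2\pi\rho/(3u)$, so $F(\rho_*)=0$ exactly when $u_m=\infty$. In that case $f\to\infty$, and (\ref{Fprime}) shows that $F'$ has a finite limit exactly when $\inf D>0$.

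Finally, when these conditions hold, $\rho+p$ has a positive limit as $u\to\infty$ and $f\sim\alpha_\infty u^2$. By (\ref{udot}), a flat universe reaches $\rho_*$ in finite time exactly when $\int_1^\infty D\,u^{-2}du$ converges. This completes the proof of our main result.

\begin{result}\label{main}
The GUP (\ref{GUP}) makes all flat solutions regular, for all admissible fluids, if and only if $f$ is defined for all $u\geq0$ and
\begin{equation}\label{crit}
\inf_{u\geq0}\Big(f-\tfrac12uf'\Big)>0,\qquad \alpha_\infty\equiv\lim_{u\to\infty}\frac{f(u)}{u^2}>0 .
\end{equation}
In that case all closed solutions are regular too, $\rho\leq6/(\pi\alpha_\infty)$, and $\mathcal K$ has a bound depending only on $f$. A flat expanding universe can be continued back through a bounce if $\int_1^\infty D\,u^{-2}du<\infty$. Otherwise it emerges from a static Minkowski state at $t=-\infty$.
\end{result}

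Two consequences are immediate. First, integrating (\ref{Dder}) gives
\begin{equation}
f(u)=\alpha_\infty u^2+2u^2\int_u^\infty\frac{D(v)}{v^3}\,dv\geq\alpha_\infty u^2+\inf D .
\end{equation}
Thus (\ref{crit}) forces a minimal length, $\Delta x\geq\sqrt{\alpha_\infty\inf D}$. Second, a polynomial satisfies (\ref{crit}) if and only if it is $1+bu+\alpha u^2$ with $\alpha>0$ and $b\geq0$.

There are many non-polynomial examples. For $f=\alpha u^2+(1+u^2)^\nu$ with $\alpha>0$ and $0\leq\nu<1$, we have $D=(1+u^2)^{\nu-1}[1+(1-\nu)u^2]$. This gives a bounce for $\nu<1/2$ and a Minkowski past for $\nu\geq1/2$. Table~\ref{tab} classifies the common models and shows that a minimal length alone is not enough. A GUP that fails (\ref{crit}) may still give regular solutions for special fluids or for $k=1$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
$f(u)$ & $D(u)$ & Past of a flat radiation universe\\
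\hline
$1+\alpha u^2$ \cite{KMM} & $1$ & bounce (regular)\\
$1+bu+\alpha u^2$ & $1+bu/2$ & Minkowski (regular)\\
$1-\alpha u^2$ & $1$ & big bang\\
$1-bu+\alpha u^2$ \cite{ADV} & $1-bu/2$ & sudden singularity\\
$\sqrt{1+2\alpha u^2}$ \cite{Maggiore2} & $(1+\alpha u^2)/f$ & de Sitter, null incomplete\\
$e^{\alpha u^2}$ \cite{Nouicer} & $(1-\alpha u^2)f$ & sudden singularity\\
$(1-\alpha u^2)^{-1}$ \cite{Pedram} & $(1-2\alpha u^2)f^2$ & sudden singularity\\
\hline
\end{tabular}
\caption{Common GUP models. Here $\alpha,b>0$, and $b^2<4\alpha$ in the fourth row.}
\label{tab}
\end{table}

\section{Friedmann equations for the quadratic GUP}
\label{sec:quad}

For $f=1+\alpha u^2$, define $\rho_c=6/(\pi\alpha)$ and $\xi=\rho/\rho_c$. Equation (\ref{param}) gives $\xi=\alpha u^2/f=1-1/f$. The Friedmann equations become
\begin{equation}\label{LQC}
H^2+\frac{k}{a^2}=\frac{8\pi}{3}\rho\Big(1-\frac{\rho}{\rho_c}\Big),\qquad
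\dot H-\frac{k}{a^2}=-4\pi(\rho+p)\Big(1-\frac{2\rho}{\rho_c}\Big).
\end{equation}
For $\alpha<0$ this is the braneworld equation \cite{Binetruy}, so the first-order analogy of \cite{Okcu} becomes an identity. For $\alpha>0$ it is the equation of \cite{ShtanovSahni}, and for $k=0$ that of LQC \cite{APS}. The cold and hot branches of (\ref{lawquad}) cover $\xi\leq1/2$ and $\xi\geq1/2$, respectively. These equations and their bounce are well known. The new point is that they follow exactly from the quadratic GUP, with no function fitted to produce them. From now on we take $\alpha>0$.

For $k=0$ and constant $\omega>-1$, Eq.~(\ref{udot}) gives $d(1/u)/dt=6(1+\omega)$ during expansion. We recover the known bouncing solution,
\begin{equation}
T=\frac{1}{6\pi(1+\omega)|t|},\qquad a=a_*\Big[1+\frac{36(1+\omega)^2t^2}{\alpha}\Big]^{\frac{1}{3(1+\omega)}} .
\end{equation}
The horizon temperature has the same time dependence as for $f=1$. At $t=0$ both $T$ and $r_A$ are infinite, while the metric is analytic.

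Let us bound the curvature for $k=0,1$ and any matter with $|p|\leq\rho$. From (\ref{LQC}),
\begin{equation}
Y=\frac{16}{\alpha}\xi(1-\xi),\qquad \frac{\ddot a}{a}=\frac{16}{\alpha}\xi\Big[1-\xi-\frac32(1+\omega)(1-2\xi)\Big],
\end{equation}
with $0\leq\xi\leq1$. Since $\mathcal K$ is convex in $\omega$, it is enough to check $\omega=\pm1$. For $\omega=-1$, the quantity $\mathcal K/[12(16/\alpha)^2]$ is at most $1/8$. For $\omega=1$, it equals $\xi^2[(1-\xi)^2+(5\xi-2)^2]$. The bracket is convex with endpoint values $5$ and $9$. Hence
\begin{equation}\label{sharp}
|H|\leq\frac{2}{\sqrt\alpha},\qquad \mathcal K\leq\frac{27648}{\alpha^2}.
\end{equation}
For $k=0$, the first bound is attained at $\xi=1/2$, and the second at the bounce of a stiff fluid.

The higher-derivative singularity of Section~\ref{sec:Fr} is also absent. For a finite mixture with constant $|\omega_i|\leq1$, put $m_j=\sum_i(1+\omega_i)^j\rho_i$. Then
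\begin{equation}
0\leq m_j\leq2^j\rho_c,\qquad \dot m_j=-3Hm_{j+1},\qquad \dot H=\frac{\ddot a}{a}-H^2 .
\end{equation}
Both $Y$ and $\ddot a/a$ are polynomials in $m_0$ and $m_1$. They are the coefficients of the Riemann tensor when it is written in terms of the metric and the fluid velocity $n_\mu$. Also, $\nabla_\mu n_\nu=H(g_{\mu\nu}+n_\mu n_\nu)$. By induction, every polynomial invariant of the Riemann tensor and its covariant derivatives is a polynomial in $H$ and finitely many $m_j$. Each invariant therefore has a bound depending only on $\alpha$.

Open universes need a separate comment. For $k=-1$, an apparent horizon exists only while $|\dot a|>1$, so no complete open universe has one at all times. We can nevertheless continue the polynomial equations (\ref{LQC}) to $\rho>\rho_c$. Suppose the fluid is admissible and $a\rho\to\infty$ as $a\to0$, which holds if it contains dust or radiation. Then
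\begin{equation}
\dot a^2=1+\frac{8\pi}{3}(a\rho)^2\Big(\frac1\rho-\frac1{\rho_c}\Big)
\end{equation}
would be negative for small $a$. Thus $a$ has a positive lower bound, and $\rho$ and $\mathcal K$ are bounded. Since $|\dot a|\leq1+2a/\sqrt\alpha$, the solution exists for all time and is regular.

Finally, we show that a consistency requirement selects the quadratic form. Return to general $f$ and $k=0$, and put $V=a^3$. The equipartition law is the constraint
\begin{equation}
\mathcal C=V\rho(V)-V\varrho(u)=0 ,
\end{equation}
normalised so that its first term is the matter energy. We ask for a matter-independent bracket $\{u,V\}=\pi g(u)$ for which $\mathcal C$ generates the expansion in cosmic time. Using (\ref{Fprime}),
\begin{equation}
\dot V=\{V,\mathcal C\}=\pi gV\varrho'=\frac{12\,V g\,uD}{f^2}.
\end{equation}
This equals $3HV=12Vu/f$ exactly when $g=f/D$. On the constraint surface we then have $\dot u=\{u,\mathcal C\}=-\pi g(\rho+p)$, in agreement with (\ref{udot}). With $X=-V/\pi$, the bracket is
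\begin{equation}
\{X,u\}=\frac{f(u)}{D(u)} .
\end{equation}
The bracket customarily associated with the GUP (\ref{GUP}) is $\{x,p\}=f(p)$. The two agree if and only if $D\equiv1$, that is, $u(f-1)'=2(f-1)$. The solutions of this equation are $f=1+\alpha u^2$.

\begin{result}\label{unique}
The quadratic GUP is the only one whose flat cosmology has that same deformed algebra as its Poisson bracket. It satisfies (\ref{crit}) if and only if $\alpha>0$.
\end{result}

This also explains the appearance of LQC. Setting $\sqrt\alpha\,u=\tan\theta$ gives $\{\theta,V\}=\pi\sqrt\alpha$ and $\varrho=\rho_c\sin^2\theta$, which is the LQC effective Hamiltonian structure. In \cite{Battisti}, where only the bracket is deformed, the bounce belongs to the sign without a minimal length. Here the GUP fixes the constraint as well, and the bounce belongs to the minimal-length sign.

\section{Deceleration parameter}
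\label{sec:q}

For $k=0$, Eqs.~(\ref{F1}) and (\ref{F2}) give the deceleration parameter for any GUP,
\begin{equation}
q=-1-\frac{\dot H}{H^2}=-1+\frac32(1+\omega)\Big(2-\frac fD\Big).
\end{equation}
For $\omega>-1$, we have $q<-1$ exactly when $uf'>f$. This is the hot branch, on which $\Delta x=f/(2u)$ grows with $u$. A regular flat universe has $H\to0$ at its highest density, so it must pass through this branch.

For the quadratic GUP,
\begin{equation}
q=\frac{1+3\omega}{2}-\frac32(1+\omega)\frac{\xi}{1-\xi}.
\end{equation}
A radiation universe accelerates for $\rho>\rho_c/3$ and decelerates afterwards. In \cite{Okcu}, initial acceleration required $\alpha<0$ and $-1<\omega<-1/3$. Here it occurs for $\alpha>0$ and every admissible fluid.

\section{Baryogenesis}
\label{sec:bar}

The coupling $\pm M_*^{-2}J^\mu\partial_\mu R$ to the baryon current produces the asymmetry \cite{Davoudiasl}
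\begin{equation}\label{eta}
|\eta|=\frac{|n_b|}{s}\simeq\frac{15g_b}{4\pi^2g_*}\frac{|\dot R|}{M_*^2T_D}.
\end{equation}
Here $s$ is the entropy density, and $T_D$ is the plasma temperature at which baryon-violating reactions decouple. The factors $g_b$ and $g_*$ count the baryonic and total degrees of freedom. The sign of $\eta$ depends on the sign of the coupling, so it cannot fix the sign of $\alpha$. We neglect the back-reaction of the coupling. This mechanism has been studied for GUP models in \cite{Das,Okcu,Gour} and for LQC in \cite{OO}.

For flat radiation, our equations give $R=32\pi\rho\,(1/D-1/f)$. In the quadratic case, $R=32\pi\rho\xi$ and $\dot R=-8HR$. Substituting $\rho=\pi^2g_*T_D^4/30$, we find
\begin{equation}\label{etaexact}
|\eta|=\frac{64\pi^{5/2}g_b\sqrt{g_*}}{3\sqrt5}\frac{T_D^5}{M_*^2}\,\xi\sqrt{1-\xi},\qquad \xi=\frac{\pi^3g_*}{180}\alpha T_D^4 .
\end{equation}
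No expansion in $\alpha$ has been made. We adopt the values used in \cite{Okcu}: $g_b=1$, $g_*=106$, $M_*=m_{pl}/\sqrt{8\pi}$ and $T_D=2\times10^{16}$~GeV. Then
\begin{equation}
|\eta|\simeq5.11\times10^{-10}\,\xi\sqrt{1-\xi},\qquad \xi\simeq1.32\times10^{-10}\alpha .
\end{equation}
The observed value $\eta\simeq8.7\times10^{-11}$ \cite{Planck} is reached at $\xi\simeq0.19$ or $\xi\simeq0.97$. These correspond to $\alpha\simeq1.4\times10^9$ and $\alpha\simeq7.3\times10^9$, and both universes are regular. Working to all orders matters here. For the values $|\alpha|\sim10^{10}$--$10^{11}$ quoted in \cite{Okcu}, the expansion parameter $|\rho/\rho_{max}|$ of that work exceeds ten at $T_D$.

Since $\xi\sqrt{1-\xi}\leq2/(3\sqrt3)$, the asymmetry cannot be made large by increasing $\alpha$. With the above $g_b$, $g_*$ and $M_*$, the mechanism requires $T_D\gtrsim1.7\times10^{16}$~GeV for every $\alpha>0$.

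\section{Conclusions and discussions}
\label{sec:con}

We have studied when a GUP-modified equipartition law removes the initial singularity. With the Komar energy and the Unruh temperature, it never does so for matter with $\rho+3p>0$. With the energy inside the apparent horizon and the GUP temperature, it does so for all admissible fluids exactly under the conditions (\ref{crit}). The resulting flat and closed universes are geodesically complete, and their curvature bound does not depend on the fluid. Result~\ref{general} gives the corresponding criterion for a general Friedmann equation.

The quadratic GUP is distinguished in two ways. It is the only even polynomial that meets the criterion, and the only GUP that coincides with the bracket of its own cosmology. Regularity selects $\alpha>0$, and the flat dynamics is then that of LQC with $\rho_c=6/(\pi\alpha)$.

These conclusions have limits. Relations (a) and (c), including their use on the hot branch, are assumptions and have not been derived from a microscopic theory. The criterion depends on $f$ at arbitrarily large momentum, so a low-momentum expansion of a GUP cannot decide it. The open bounce relies on continuing the equations through an interval with no apparent horizon. We have also considered only homogeneous and isotropic metrics. Whether regularity survives anisotropy and perturbations remains open.

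\end{document}
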